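\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Positive words and the Identity Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given that the Identity and Subgroup Problems are uniformly decidable for finitely generated nilpotent groups. A non-empty finite subset of such a group generates a subgroup as a semigroup exactly when it satisfies a relation in which every generator has positive exponent sum. This criterion is proved by pushing a single positive word down the lower central series with an explicit substitution. It reduces the Subgroup Problem to one system of linear inequalities.
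\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

This paper solves two decision problems for subsemigroups of nilpotent groups by means of one commutator identity and a count of the letters in a word.

For a finite subset $S$ of a group $G$ with identity element $e$, let $S^+$ denote the subsemigroup that it generates. The \emph{Identity Problem} is to determine from $S$ whether $e\in S^+$, and the \emph{Subgroup Problem} is to determine whether $S^+$ is a subgroup. Both are undecidable in $\mathrm{SL}_4(\Z)$~\cite{BP}. Dong~\cite{Dong} solved them for nilpotent groups of class at most ten, using the Baker--Campbell--Hausdorff formula and computer algebra. The bound on the class was removed independently by Shafrir~\cite{Shafrir} and by Bodart, Ciobanu and Metcalfe~\cite{BCM}, and an extension to virtually solvable matrix groups over the algebraic numbers appears in~\cite{BD}.

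Our goal is a simpler proof of the nilpotent case, which is the main theorem of~\cite{BCM}:

\begin{Theorem}\label{t:main}
Let $G$ be a finitely generated nilpotent group.
\begin{enumerate}[leftmargin=8mm, label={\normalfont(\alph*)}]
\item $G$ has a decidable Identity Problem.
\item $G$ has a decidable Subgroup Problem.
\end{enumerate}
Both statements hold uniformly, with a finite presentation of $G$ as part of the input.
\end{Theorem}

The theorem follows quickly from Proposition~\ref{p:criterion}, whose proof rests on the following observation. Suppose that a positive word contains every generator and has a central value $z$. Rotating this word expresses $s^{-1}z$ positively for every generator $s$, so any inverse letter can be removed at the cost of one factor $z$. If $z$ is also a product of central commutators, then $z^{-n^2}$ can be written with only $O(n)$ inverse letters. Hence a negative power of $z$ is a positive word.

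\subsection*{Related proofs}
The proofs in~\cite{BCM} and~\cite{Shafrir} first give a condition for a subsemigroup to be a subgroup of finite index. (Abels and Vinberg~\cite{AV} proved an analogue for nilpotent Lie groups.) Their inductive step shows that the subsemigroup meets the last term of the lower central series in a subgroup of finite index. In~\cite{BCM} this is done by testing against every real linear form, using the Hahn--Banach and Carath\'eodory theorems. The algorithm there enumerates the facets of a polytope and recurses on the Hirsch length.

Shafrir's proof is the simplest earlier one that we know, and the closest to ours. It runs a second induction inside the induction on the class, treating central commutators one at a time and producing powers of both signs of each. It then appeals to the classical generation theorem for subgroups of nilpotent groups and, in the algorithm, to Farkas' lemma.

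We take two ideas from this work. The comparison of a quadratic commutator term with a linear error is found in both \cite[Proposition~3]{Shafrir} and \cite[Section~4]{BCM}. The use of the exponent sums in a presentation of $\langle S\rangle$ comes from~\cite[Section~4]{Shafrir}, where the statement of Proposition~\ref{p:criterion} is implicit. What appears to be new is the rotation of a central word, which makes every error term a power of the very element that we want to invert. One central element and one sign then suffice at each step. The inner induction, the finite-index arguments, the generation theorem and convex duality are no longer needed.

\subsection*{Structure of the paper}
Section~\ref{s:words} establishes the criterion and Section~\ref{s:algorithm} deduces Theorem~\ref{t:main}. Section~\ref{s:remarks} contains complements that the proof does not require.

\section{Positive words and subsemigroups of nilpotent groups}\label{s:words}

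\subsection{Preliminaries}
Let $H$ be a group generated by a non-empty finite set $S$. We treat $S$ as an alphabet, and allow distinct letters to have the same value in $H$. A \emph{word} is a string of letters $s\in S$ and \emph{inverse letters} $s^{-1}$; it need not be reduced. A word is \emph{positive} if it has no inverse letters, and \emph{full} if it is positive and contains every letter of $S$. We write $\sigma(u)\in\Z^S$ for the vector of exponent sums of a word $u$.

Put $[a,b]:=a^{-1}b^{-1}ab$, so that $[a,b]^{-1}=[b,a]$. The lower central series is given by $\gamma_1(H):=H$ and $\gamma_{k+1}(H):=[\gamma_k(H),H]$. If $[a,b]$ is central, then $b^{-1}ab=a[a,b]$ gives $b^{-n}a^nb^n=a^n[a,b]^{n^2}$, that is,
\begin{equation}\label{eq:square}
[a^n,b^n]=[a,b]^{n^2}\qquad\text{for all } n\ge1.
\end{equation}

\begin{Lemma}\label{l:rotation}
Suppose that the value $z$ of a full word $w$ is central in $H$. Then for each $s\in S$ there is a positive word $w_s$ with value $s^{-1}z$.
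\end{Lemma}

\begin{proof}
Write $w=psq$ and put $w_s:=qp$. In $H$ we have $sqp=p^{-1}zp=z$.
\end{proof}

\subsection{Main technical result (Proposition~\ref{p:criterion})}

\begin{Proposition}\label{p:criterion}
Let $H$ be a nilpotent group generated by a non-empty finite set $S$. The following are equivalent:
\begin{enumerate}[leftmargin=8mm, label={\normalfont(\arabic*)}]
\item $S^+$ is a subgroup.
\item Some full word has value $e$.
\item Some word with value $e$ has positive exponent sum in every letter of $S$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (1) $\Rightarrow$ (2), follow the product of all the letters by a positive word for its inverse. For (2) $\Rightarrow$ (1), note that $e\in S^+$, so Lemma~\ref{l:rotation} with $z=e$ gives $s^{-1}\in S^+$ for all $s\in S$. The implication (2) $\Rightarrow$ (3) is trivial.

For (3) $\Rightarrow$ (2), we show by induction on $k\ge2$ that some full word has its value in $\gamma_k(H)$. This suffices because $H$ is nilpotent.

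\medskip
\noindent\textbf{Base case.} A positive word with the same exponent sums as the word in (3) is full, and it is trivial modulo $[H,H]=\gamma_2(H)$.

\medskip
\noindent\textbf{Induction step.} Let $w$ be a full word with value in $\gamma_k(H)$. We take all values in $H/\gamma_{k+1}(H)$, where the image of $\gamma_k(H)$ is generated by central commutators. So the value $z$ of $w$ is central, and
\[
z^{-1}=[a_1,b_1]\cdots[a_m,b_m]
\]
for some words $a_i,b_i$ such that each $[a_i,b_i]$ is central. Let $\ell$ be the total length of $a_1,b_1,\dots,a_m,b_m$, and put $n:=\ell+1$. By~\eqref{eq:square}, the word
\[
u:=[a_1^n,b_1^n]\cdots[a_m^n,b_m^n]
\]
has value $z^{-n^2}$. It has length $2n\ell$ and zero exponent sums, so it contains exactly $n\ell$ inverse letters.

Replace each inverse letter $s^{-1}$ of $u$ by the word $w_s$ of Lemma~\ref{l:rotation}. Each replacement multiplies the value by the central element $z$. The result is therefore a positive word $v$ with value $z^{-n^2+n\ell}=z^{-n}$. Hence $vw^n$ is a full word that is trivial modulo $\gamma_{k+1}(H)$.
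\end{proof}

\begin{Example}
In a group of class two, let $S=\{x,y,t\}$ with $xyt=[x,y]$. For $w=xyt$ we have $w_x=yt$, $w_y=tx$ and $z^{-1}=[y,x]$. Thus $n=3$ and $u=y^{-3}x^{-3}y^3x^3$, and the induction step produces the relation
\[
(tx)^3\,(yt)^3\,y^3x^3\,(xyt)^3=e.
\]
\end{Example}

\section{Deciding the Identity and Subgroup Problems (Proof of Theorem~\ref{t:main})}\label{s:algorithm}

We prove Theorem~\ref{t:main} in the following uniform form.

\begin{Theorem*}
There is an algorithm with the following specification:
\begin{itemize}[leftmargin=18mm]
\item[{\normalfont Input:}] A finite presentation of a nilpotent group $G$, and a finite set $S$ of words in its generators and their inverses.
\item[{\normalfont Output:}] Whether $e\in S^+$, and whether $S^+$ is a subgroup of $G$.
\end{itemize}
\end{Theorem*}

Like~\cite{BCM} and~\cite{Shafrir}, we use the classical fact that presentations of subgroups can be computed. A short proof is recalled in Section~\ref{s:presentations}.

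\begin{Theorem}[{\cite[Theorem~3.4]{BCRS}; see also~\cite{MMNV}}]\label{t:presentation}
From a finite presentation of a nilpotent group $G$ and a finite subset $S$ of $G$, given by words, one can compute a finite presentation of $\langle S\rangle$ on the generators $S$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $S=\emptyset$, both answers are NO. Otherwise the Subgroup Problem is solved in two steps.
\begin{enumerate}[leftmargin=8mm, label=(\arabic*)]
\item Compute a presentation $\langle S\mid r_1,\dots,r_m\rangle$ of $\langle S\rangle$.
\item Return YES if there are $\lambda_1,\dots,\lambda_m\in\Q$ such that every coordinate of
\[
\lambda_1\sigma(r_1)+\dots+\lambda_m\sigma(r_m)
\]
is at least $1$. Return NO otherwise.
\end{enumerate}
Step (2) asks whether a finite system of rational linear inequalities has a solution, which Fourier--Motzkin elimination decides.

The words with value $e$ are those freely equal to products of conjugates of the $r_j^{\pm1}$. Their exponent-sum vectors are therefore exactly the integer combinations of the $\sigma(r_j)$. Clearing denominators, we see that the algorithm returns YES if and only if condition (3) of Proposition~\ref{p:criterion} holds, that is, if and only if $S^+$ is a subgroup. This proves (b).

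A non-empty positive word is full over the set of letters that it contains. So, by the equivalence of (1) and (2) in Proposition~\ref{p:criterion}, we have $e\in S^+$ if and only if $T^+$ is a subgroup for some non-empty $T\subseteq S$. Running the algorithm on each such $T$ proves (a).
\end{proof}

\section{Subgroup presentations and rearrangements of words}\label{s:remarks}

\subsection{Computing the presentation}\label{s:presentations}
We recall a standard elimination argument for Theorem~\ref{t:presentation}, to show that it involves nothing about semigroups. Fix a central series $G=G_1\ge\dots\ge G_{d+1}=\{e\}$ with cyclic factors of known orders, for which the maps $G_i\to G_i/G_{i+1}$ are computable. A consistent nilpotent presentation of $G$ provides such a series, and can be found from any finite presentation~\cite[Section~2.1]{MMNV}.

Let $F$ be the free group on $S$, and let $N_i\trianglelefteq F$ be the preimage of $G_i$. Then $S$ normally generates $N_1=F$. Given normal generators $r_1,\dots,r_m$ of $N_i$, put $r^\lambda:=r_1^{\lambda_1}\cdots r_m^{\lambda_m}$ for $\lambda\in\Z^m$. Compute a basis $\Lambda$ of the kernel of the homomorphism $\Z^m\to G_i/G_{i+1}$ that sends $\lambda$ to the class of $r^\lambda$. Let $K$ be the normal closure in $F$ of the finite set
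\[
\{[r_j,s]\mid 1\le j\le m,\ s\in S\}\cup\{r^\lambda\mid\lambda\in\Lambda\}.
\]
Since the series is central, $K\le N_{i+1}$. The $r_j$ are central modulo $K$, so each $g\in N_{i+1}$ is congruent modulo $K$ to some $r^\lambda$. This $\lambda$ lies in the span of $\Lambda$, whence $g\in K$. Thus $K=N_{i+1}$. After $d$ steps we have finitely many normal generators of $N_{d+1}$, and these are defining relators for $\langle S\rangle$.

\subsection{Rearranging a power of a word}
Each replacement in the induction step of Proposition~\ref{p:criterion} adds $\sigma(w)$ to the exponent-sum vector. Hence
\[
\sigma(vw^n)=(n\ell+n)\,\sigma(w)=n^2\sigma(w).
\]
The proof therefore gives a little more: \emph{if $H$ is nilpotent and a full word $w$ has its value in $[H,H]$, then the letters of some positive power of $w$ can be permuted to give a word with value $e$.} Mathieu~\cite[Proposition~3.3(a)]{Mathieu} obtained this conclusion under the additional hypothesis that $S^+=H$. A Lie algebra version for class at most ten is the main technical theorem of~\cite{Dong}.

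\end{document}
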